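\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\SL{\mathscr L}
\newcommand\SR{\mathscr R}
\newcommand\Ric{\operatorname{Ric}}
\newcommand\id{\operatorname{id}}
\newcommand\mequal{\overset{\mathrm m}{=}}
\newcommand\pt[1]{/\!/_{\!#1}}
\newcommand\ipt[1]{/\!/_{\!#1}^{-1}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\trace}{trace}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the divergence formula]{A short proof of the divergence formula\\ for diffusion semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thalmaier and Thompson expressed $P_T(\divv V)$, for the semigroup generated by $\Delta+Z$ on a Riemannian manifold, as an expectation containing no derivative of the vector field $V$. We prove their theorem in full generality from two facts: the double divergence of a skew tensor vanishes, and It\^o's product rule. In a separate section we verify its martingale hypothesis by the maximum principle, without an upper bound on the Ricci curvature.
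\end{abstract}

\keywords{Diffusion semigroup, Heat kernel, Integration by parts, Ricci curvature}
\subjclass[2020]{58J65, 60J60, 53C21}
\maketitle

\section*{Introduction}

F.-Y.~Wang \cite{Wang} showed that shift-Harnack inequalities for a Markov operator $P$ amount to bounds on $P(\nabla_ef)$ in which $f$ is not differentiated. On a manifold the direction $e$ becomes a vector field $V$. Since $V(f)=\divv(fV)-f\divv V$, such bounds follow once the mean of a divergence can be written without derivatives.

For a non-explosive diffusion $X$ with generator $\Delta+Z$, this is achieved by the main theorem of Thalmaier and Thompson \cite[Theorem~1.16]{TT}. Let $h$ be an adapted process with Cameron--Martin paths, $h_0=0$ and $h_T=1$. Provided a certain local martingale is a true martingale, the theorem states that
\[
\E\big[(\divv V)(X_T)\big]=\frac12\,\E\left[\Big\langle V(X_T),\pt T\Theta_T\int_0^T\big(\dot h_t-(\divv Z)(X_t)h_t\big)\Theta_t^{-1}dB_t\Big\rangle\right].
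\]
Here $\pt t$ is parallel transport along $X$, $B$ is the driving Brownian motion and $\Theta$ solves the linear equation \eqref{eq:Theta} below. The purpose of this note is to give a short proof.

The formula differentiates the heat kernel in its forward variable, while that of Bismut \cite{Bismut} and Elworthy--Li \cite{EL94} concerns the backward one. Driver \cite{Driver} obtained a forward formula by integration by parts on path space. The case $Z=0$ of the formula above goes back to Elworthy and Li \cite{EL98}, who filter a derivative flow, and to Driver and Thalmaier \cite{DT}. The proof in \cite{TT} uses the local martingale method of \cite{Thalmaier}. It constructs one Feynman--Kac martingale on $1$-forms and another on functions, linked by the adjoint of a Weitzenb\"ock commutation rule. It then divides $h$ by the exponential weight of the second martingale, and joins the two by a covariation identity and an integration by parts. Thompson \cite[Section~5]{Thompson} follows the same scheme for Schr\"odinger operators.

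Section~\ref{sec:one} contains the whole of our proof. We keep the local martingale of \cite{TT}, since the hypothesis of the theorem refers to it, but we construct neither Feynman--Kac martingale. Instead we use the linear equation
\[
dw_t=-(\Ric+\nabla Z-\divv Z)^*_{\pt t}\,w_t\,dt+\big(\dot h_t-(\divv Z)(X_t)h_t\big)\,dB_t
\]
satisfied by the weight as a whole. The product rule then shows at once that the two terms of the local martingale have the same drift. The process $\Theta$ plays no further part, and there are no exponential weights, adjoint commutation rules or Hodge Laplacians. Linear equations for weights of this kind are not new. One appears in \cite{EL98} as the outcome of filtering, and Ni \cite{Ni} derives one formally for the gradient of the log-density in $\R^n$.

Section~\ref{sec:two} is not needed for the theorem. There we show that its hypothesis holds when $M$ is complete, $\Ric$ is bounded below and $\nabla Z$ is bounded. The corresponding result \cite[Lemma~1.14]{TT} also requires an upper bound on $\Ric$, and rests on a localized Bismut formula and a uniqueness theorem. We use instead Bernstein's classical maximum principle argument with a cut-off function; see \cite{Kotschwar} for another instance of it.

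Results of \cite{TT} are numbered as in the arXiv version. We do not treat the extrinsic formulae in the second section of that paper.

\section{The Divergence Formula}\label{sec:one}

\subsection{Preliminaries}

Let $M$ be a connected $n$-dimensional Riemannian manifold with Levi-Civita connection $\nabla$. Let $Z$ be a smooth vector field, $\SL=\Delta+Z$ and $\square=\trace\nabla^2$. For a vector field $Y$ we regard $\nabla Y$ as the endomorphism $v\mapsto\nabla_vY$, so that $\divv Y=\trace\nabla Y$. Define the endomorphism field
\[
\SR:=\Ric+\nabla Z-(\divv Z)\id,
\]
and denote its pointwise transpose by $\SR^*$.

Fix $T>0$ and let $X$ be a non-explosive $\SL$-diffusion starting at $x$. Its lift $U$ to the orthonormal frame bundle solves
\[
dU_t=\sum_iH_i(U_t)\circ dB^i_t+\bar Z(U_t)\,dt,\qquad dB^i_t\,dB^j_t=2\delta_{ij}\,dt,
\]
where the $H_i$ are the standard horizontal fields and $\bar Z$ is the horizontal lift of $Z$; see \cite{Hsu}. We identify $T_xM$ with $\R^n$ through $U_0$ and put $\pt t=U_tU_0^{-1}$. For an endomorphism field $A$ we write $A_{\pt t}=\ipt tA(X_t)\pt t$.

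A vector field $Y$ defines the $\R^n$-valued function $q\mapsto q^{-1}Y$ of the frame $q$. On such functions $H_i$, $\sum_iH_i^2$ and $\bar Z$ act as $\nabla_{qe_i}$, $\square$ and $\nabla_Z$. For smooth time-dependent functions $\varphi_t$ and vector fields $Y_t$, the ordinary It\^o formula for $U$ therefore reads
\begin{align}
d\,\varphi_t(X_t)&\mequal(\partial_t+\SL)\varphi_t(X_t)\,dt,\label{eq:ito0}\\
d\big(\ipt tY_t(X_t)\big)&=(\nabla Y_t)_{\pt t}\,dB_t+\ipt t(\partial_t+\square+\nabla_Z)Y_t(X_t)\,dt.\label{eq:ito1}
\end{align}
The sign $\mequal$ means that the two sides have the same drift.

Let $\Theta$ be the solution of
\begin{equation}\label{eq:Theta}
\dot\Theta_t=-\SR^*_{\pt t}\Theta_t,\qquad\Theta_0=\id.
\end{equation}
Given an adapted process $h$ with paths in $L^{1,2}([0,T];\R)$, set
\[
a_t:=\dot h_t-(\divv Z)(X_t)\,h_t,\qquad w_t:=\Theta_t\int_0^ta_s\Theta_s^{-1}dB_s.
\]
As $\Theta$ has $C^1$ paths, we have
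\begin{equation}\label{eq:w}
dw_t=-\SR^*_{\pt t}w_t\,dt+a_t\,dB_t,\qquad w_0=0.
\end{equation}

\subsection{Commutation formula}

The following identity is known \cite[Lemma~1.10]{TT}. The proof is the classical reason why the induction equation of magnetohydrodynamics preserves divergence-free fields.

\begin{lemma}\label{lem:comm}
Every smooth vector field $V$ satisfies
\[
\divv\,(\square+\nabla_Z-\SR)V=(\SL+\divv Z)\divv V.
\]
\end{lemma}

\begin{proof}
Put $u=\divv V$. In orthonormal components, with repeated indices summed, let $S_{jk}=\nabla_jV_k+Z_jV_k$. The Leibniz rule and the Ricci identity $\nabla_j\nabla_kV_j=\nabla_ku+(\Ric V)_k$ give
\begin{align*}
\nabla_jS_{jk}&=\big(\square V+\nabla_ZV+(\divv Z)V\big)_k,\\
\nabla_jS_{kj}&=\big(\nabla u+\Ric V+\nabla_VZ+uZ\big)_k.
\end{align*}
Hence the skew tensor $F_{jk}=S_{jk}-S_{kj}$ satisfies
\[
\big((\square+\nabla_Z-\SR)V\big)_k=(\nabla u+uZ)_k+\nabla_jF_{jk}.
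\]
The last term is divergence-free: since Hessians are symmetric, $\int\varphi\,\nabla_k\nabla_jF_{jk}=\int F_{jk}\nabla_j\nabla_k\varphi=0$ for all $\varphi\in C_c^\infty(M)$. Finally, $\divv(\nabla u+uZ)=(\SL+\divv Z)u$.
\end{proof}

\subsection{A formula for the divergence}

Let $V_t$ be a smooth solution on $[0,T]\times M$ of
\begin{equation}\label{eq:heat}
\partial_tV_t=(\square+\nabla_Z-\SR)V_t,\qquad V_0=V,
\end{equation}
and define
\begin{equation}\label{eq:N}
N_t:=h_t\,(\divv V_{T-t})(X_t)-\tfrac12\big\langle V_{T-t}(X_t),\pt tw_t\big\rangle,\qquad 0\le t\le T.
\end{equation}
With $\alpha_t=V_t^\flat$, these are the equation and the process of \cite[Proposition~1.12(ii)]{TT}.

\begin{prop}\label{prop:loc}
The process $N$ is a local martingale.
\end{prop}

\begin{proof}
Write
\[
v_t=\ipt tV_{T-t}(X_t),\qquad G_t=(\nabla V_{T-t})_{\pt t},\qquad u_t=(\divv V_{T-t})(X_t)=\trace G_t.
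\]
By \eqref{eq:heat} and Lemma~\ref{lem:comm}, the function $\divv V_t$ solves the heat equation for $\SL+\divv Z$. So \eqref{eq:ito0} and \eqref{eq:ito1} become
\[
du_t\mequal-(\divv Z)(X_t)\,u_t\,dt,\qquad dv_t=G_t\,dB_t+\SR_{\pt t}v_t\,dt.
\]
The product rule and \eqref{eq:w} now give
\begin{align*}
d(h_tu_t)&\mequal\big(\dot h_t-(\divv Z)(X_t)h_t\big)u_t\,dt=a_tu_t\,dt,\\
d\langle v_t,w_t\rangle&\mequal\big(\langle\SR_{\pt t}v_t,w_t\rangle-\langle v_t,\SR^*_{\pt t}w_t\rangle+2a_t\trace G_t\big)\,dt=2a_tu_t\,dt.
\end{align*}
Thus $N_t=h_tu_t-\frac12\langle v_t,w_t\rangle$ has no drift.
\end{proof}

\begin{thm}[Thalmaier--Thompson]\label{thm:main}
Suppose that the $(\Delta+Z)$-diffusion $X$ does not explode. Let $V$ be a bounded smooth vector field, and let $h$ be adapted with paths in $L^{1,2}([0,T];\R)$, $h_0=0$ and $h_T=1$. If the local martingale \eqref{eq:N} is a true martingale, then
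\begin{equation}\label{eq:main}
\E\big[(\divv V)(X_T)\big]=\frac12\,\E\left[\Big\langle V(X_T),\pt T\Theta_T\int_0^T\big(\dot h_t-(\divv Z)(X_t)h_t\big)\Theta_t^{-1}dB_t\Big\rangle\right].
\end{equation}
\end{thm}

\begin{proof}
We have $N_0=0$. Hence $N_T=(\divv V)(X_T)-\frac12\langle V(X_T),\pt Tw_T\rangle$ is integrable with mean zero. In particular, if either expectation in \eqref{eq:main} exists, then so does the other and the equality holds.
\end{proof}

The two corollaries drawn in \cite{TT} follow as they do there. We write $P_T$ for the semigroup of $X$ and $p_T$ for its density with respect to the Riemannian volume.

\begin{cor}\label{cor:Vf}
Let $f$ and $V$ be smooth, with $f$, $V$, $V(f)$ and $\divv V$ bounded. If the hypotheses of Theorem~\ref{thm:main} hold for $fV$, then
\[
P_T(V(f))(x)=-\E\big[(f\divv V)(X_T)\big]+\tfrac12\,\E\big[f(X_T)\langle V(X_T),\pt Tw_T\rangle\big].
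\]
\end{cor}

\begin{proof}
Insert $\divv(fV)=V(f)+f\divv V$ in \eqref{eq:main}.
\end{proof}

\begin{cor}
If the hypotheses of Theorem~\ref{thm:main} hold for all compactly supported $V$, then for almost every $y$
\[
\big(\nabla\log p_T(x,\cdot)\big)_y=-\tfrac12\,\E\big[\pt Tw_T\,\big|\,X_T=y\big].
\]
\end{cor}

\begin{proof}
Finitely many such $V$ span the tangent spaces over a given compact set $D$. So $|w_T|$ is integrable on $\{X_T\in D\}$, and the conditional expectation is defined. The left side of \eqref{eq:main} equals $-\int\langle V,\nabla p_T(x,\cdot)\rangle$. Now condition on $X_T$ on the right side and let $V$ vary.
\end{proof}

\section{The Martingale Hypothesis}\label{sec:two}

\subsection{Preliminaries}

In this section we assume that
\begin{equation}\label{eq:H}
M\text{ is complete,}\qquad\Ric\text{ is bounded below,}\qquad\nabla Z\text{ is bounded.}
\end{equation}
Choose $K\ge0$ such that $\langle\SR v,v\rangle\ge-K|v|^2$ and $|\divv Z|\le K$. We use three published results.

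\begin{enumerate}
\item[(a)] On a complete manifold with Ricci curvature bounded below there is a smooth function $\rho\ge1+\operatorname{dist}(x,\cdot)$ with $\nabla\rho$ and $\Delta\rho$ bounded. See \cite[Chapter~I, Theorem~4.2]{SY} or \cite[Theorem~2.1]{BS}.
\item[(b)] Consider a linear parabolic system with smooth coefficients and principal part $\partial_t-\square$. On a relatively compact smooth domain $D$, its Dirichlet problem with initial value in $C_c^\infty(D)$ has a solution smooth on $[0,T]\times\overline D$. On any open set $O$, uniformly bounded smooth solutions with a common initial value form a relatively compact subset of $C^\infty_{\rm loc}([0,T]\times O)$. This is standard linear theory; see \cite[Chapter~VII]{LSU}.
\item[(c)] Let $Y\ge0$ and $A$ be continuous adapted processes starting at $0$, with $A$ increasing. If $\E[Y_\tau]\le\E[A_\tau]$ for all stopping times $\tau\le T$, then $\E[\sup_{t\le T}Y_t^{1/2}]\le3\,\E[A_T^{1/2}]$. This is Lenglart's inequality \cite[Chapter~IV, Proposition~4.7]{RY}.
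\end{enumerate}

Since $\nabla Z$ is bounded, $|Z|\le C\rho$, and hence $|\SL\rho|\le C\rho$ for some constant $C$. By It\^o's formula, $X$ leaves $\{\rho<k\}$ before time $t$ with probability at most $e^{Ct}\rho(x)/k$. Thus $X$ does not explode.

Take a smooth $\theta\colon\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $\chi_k=\theta(\rho/k)$ for $k\ge1$. These functions have compact support, and on any compact set they equal $1$ for large $k$. As $\rho\le2k$ on the support of $\chi_k$, both $\nabla\chi_k$ and $\SL\chi_k$ are bounded uniformly in $k$.

\subsection{Two estimates}

\begin{lemma}\label{lem:bern}
Let $V$ be a smooth vector field with $V$ and $\divv V$ bounded. Then \eqref{eq:heat} has a bounded smooth solution. For every such solution, $\divv V_t$ is bounded on $[0,T]\times M$.
\end{lemma}

\begin{proof}
For any solution put $u=\divv V_t$. Since $u^2\le n|\nabla V_t|^2$, we have
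\begin{equation}\label{eq:V2}
(\partial_t-\SL)|V_t|^2=-2|\nabla V_t|^2-2\langle\SR V_t,V_t\rangle\le-\tfrac2nu^2+2K|V_t|^2.
\end{equation}
Solve the Dirichlet problem with initial value $\chi_kV$ on a relatively compact smooth domain containing the support of $\chi_k$. By \eqref{eq:V2} and the maximum principle, these solutions are bounded by $e^{KT}\|V\|_\infty$. By (b), a subsequence converges to a bounded smooth solution on $[0,T]\times M$.

Now let $V_t$ be any bounded smooth solution and write $\chi=\chi_k$. Lemma~\ref{lem:comm} gives $(\partial_t-\SL)u=(\divv Z)u$, so
\begin{align*}
(\partial_t-\SL)(\chi^2u^2)&=\big(2\chi^2\divv Z-\SL(\chi^2)\big)u^2-2\chi^2|\nabla u|^2-8\chi u\langle\nabla\chi,\nabla u\rangle\\
&\le\big(2K+|\SL(\chi^2)|+8|\nabla\chi|^2\big)u^2\le2c\,u^2,
\end{align*}
with $c$ independent of $k$. By \eqref{eq:V2}, the function $\Phi=\chi^2u^2+cn|V_t|^2$ satisfies $(\partial_t-\SL)\Phi\le2K\Phi$. The maximum principle on the relatively compact set $\{\chi>0\}$ yields
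\[
\chi^2u^2\le e^{2KT}\Big(\|\divv V\|_\infty^2+cn\sup_{t\le T}\|V_t\|^2_\infty\Big).
\]
Let $k\to\infty$.
\end{proof}

\begin{lemma}\label{lem:w}
We have
\[
\E\big[|w_T|^2\big]\le2ne^{2KT}\,\E\int_0^Ta_t^2\,dt,\qquad
\E\Big[\sup_{t\le T}|w_t|\Big]\le3e^{KT}\,\E\Big[\Big(2n\int_0^Ta_t^2\,dt\Big)^{1/2}\Big].
\]
\end{lemma}

\begin{proof}
By \eqref{eq:w}, the drift of $|w_t|^2$ is
\[
-2\langle\SR^*_{\pt t}w_t,w_t\rangle+2na_t^2\le2K|w_t|^2+2na_t^2.
\]
Localization and Fatou's lemma give $\E[e^{-2K\tau}|w_\tau|^2]\le2n\,\E\int_0^\tau a_t^2\,dt$ for all stopping times $\tau\le T$. Take $\tau=T$ for the first bound and apply (c) for the second.
\end{proof}

\subsection{The formula under a lower Ricci bound}

\begin{thm}\label{thm:ricci}
Assume \eqref{eq:H}. Let $V$ be smooth with $V$ and $\divv V$ bounded, and let $h$ be adapted with paths in $L^{1,2}([0,T];\R)$ and
\[
\E\Big[|h_0|+\Big(\int_0^T\dot h_t^2\,dt\Big)^{1/2}\Big]<\infty.
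\]
Then $N$ is a true martingale for every bounded smooth solution of \eqref{eq:heat}. If moreover $h_0=0$ and $h_T=1$, then \eqref{eq:main} holds and both sides are finite.
\end{thm}

\begin{proof}
The assumption on $h$ makes $\sup_t|h_t|$ and $(\int_0^Ta_t^2\,dt)^{1/2}$ integrable. By Lemma~\ref{lem:bern}, a bounded solution exists, and for each one $|N_t|\le C(|h_t|+|w_t|)$ with some constant $C$. So $\sup_t|N_t|$ is integrable by Lemma~\ref{lem:w}. Now apply Proposition~\ref{prop:loc} and Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
In \cite[Lemma~1.14]{TT} the manifold is complete, $\Ric-\nabla Z$ is bounded below, and $\Ric+(\nabla Z)^*$ and $\divv Z$ are bounded. These conditions imply \eqref{eq:H}. Indeed, the skew part of $\nabla Z$ is then bounded. Its symmetric part is bounded above and has bounded trace, so it is bounded too. Consequently $\nabla Z$ and $\Ric$ are both bounded. Theorem~\ref{thm:ricci} therefore contains that lemma and removes its upper bound on $\Ric$.
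\end{remark}

We end with an estimate of the type that leads to shift-Harnack inequalities in \cite{Wang} and \cite[Subsection~1.5]{TT}.

\begin{cor}
Assume \eqref{eq:H}. Let $f$ and $V$ be smooth, with $f$, $V$, $V(f)$ and $\divv V$ bounded. Then
\[
|P_T(V(f))|\le\Big(\|\divv V\|_\infty+e^{KT}(1+KT)\sqrt{\frac n{2T}}\,\|V\|_\infty\Big)\big(P_Tf^2\big)^{1/2}.
\]
\end{cor}

\begin{proof}
Take $h_t=t/T$, so that $|a_t|\le(1+KT)/T$. Corollary~\ref{cor:Vf} applies by Theorem~\ref{thm:ricci}. The Cauchy--Schwarz inequality and the first bound of Lemma~\ref{lem:w} give the claim.
\end{proof}

\end{document}
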